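\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\mc}{\mathcal}
\newcommand{\e}[1]{\,\mathrm{#1}}
\newcommand{\rk}{R_{K^{(*)}}}
\newcommand{\rd}{R_{D^{(*)}}}
\numberwithin{equation}{section}

\title{Light leptoquarks from Grand Unification,\\ guided by proton stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We examine the $SU(5)$ origin of the model with two TeV-scale scalar
leptoquarks, $R_2$ and $S_3$. In its published form the proton is kept stable by
setting a diquark coupling to zero. We show that this coupling is regenerated at
one loop and that, with the assumed light fields, no symmetry commuting with
$SU(5)$ can forbid it. A Peccei--Quinn symmetry does not help. We then construct
a renormalizable $SU(5)$ model with an anomaly-free $Z_{12}$ symmetry and one
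light vector-like family, in which no operator of dimension below six violates
baryon number. Proton decay amplitudes are therefore suppressed by two powers of
the unification scale, to all orders and for any flavour structure. The
leptoquark couplings of the original model are recovered. At one loop we find a
spectrum for which the gauge couplings unify at $2\times10^{16}\e{GeV}$, and a
range of Yukawa couplings that remain perturbative up to that scale.
\end{abstract}

\section{Introduction}
Two of the best tested properties of the Standard Model~(SM) follow from its
field content alone. Its gauge interactions do not distinguish the lepton
flavours, and its renormalizable interactions conserve baryon number $B$. Scalar
leptoquarks~(LQs) can spoil both. The first effect has made them popular in
flavour physics. The second must be avoided to extraordinary accuracy if they are
to be light.

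The tests of lepton flavour universality in $B$ meson decays have changed
considerably in recent years. The ratios $\rk$ now agree with the
SM~\cite{LHCb}. For the charged-current ratios the 2026 HFLAV world
average~(WA), as reconstructed in Ref.~\cite{Serao}, is
\begin{equation}
\begin{array}{rclcrcl}
R_D^\mathrm{WA}&=&0.337(22),&\qquad&R_D^\mathrm{SM}&=&0.296(4),\\
R_{D^*}^\mathrm{WA}&=&0.262(10),&&R_{D^*}^\mathrm{SM}&=&0.254(5).
\end{array}
\end{equation}
The tension is $2.0\sigma$, or $3.7\sigma$ if a preliminary BaBar result is left
out. Light LQs are also of interest apart from these hints, since they can
improve gauge and Yukawa unification~\cite{Goto,Gao}.

The model of Refs.~\cite{Becirevic18,Kosnik}, updated in
Ref.~\cite{Becirevic22}, takes two light LQs, $R_2=(\bm3,\bm2,7/6)$ and
$S_3=(\bar{\bm3},\bm3,1/3)$, from the $\bm{45}$ and $\bm{50}$ of $SU(5)$. Its
distinctive feature is that unification relates their couplings. Proton
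stability, however, is an assumption of the model. In this paper we show that the
assumption does not survive radiative corrections, and we construct an $SU(5)$
theory in which it is replaced by a selection rule. Neither result depends on the
fate of the anomalies.

\section{Effective theory view}
\label{sec:eft}
We write all fermions as left-handed Weyl fields and denote the Higgs doublet by
$h$. The couplings used in flavour physics are
\begin{equation}
\label{eq:yuk}
-\mc L_\mathrm{Yuk}=Y_S^{ij}\,Q_i\,i\tau_2\,\vec\tau\cdot\vec S_3\,L_j
+Y_L^{ij}\,u^c_i\,R_2\,i\tau_2 L_j+Y_R^{ij*}\,R_2^\dagger Q_i\,e^c_j+\mathrm{h.c.}
\end{equation}
Both $R_2$ couplings are needed for $b\to c\tau\bar\nu$, where
$g_{S_L}=4g_T=y_L^{c\tau}y_R^{b\tau*}/(4\sqrt2\,G_FV_{cb}\,m_{R_2}^2)$. In the
basis where $d_L$ and the charged leptons are mass eigenstates, the pattern
assumed in Refs.~\cite{Becirevic18,Kosnik,Becirevic22} is
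\begin{equation}
\label{eq:texture}
Y_S\propto Y_L=\begin{pmatrix}0\\ \cos\theta\\ -\sin\theta\end{pmatrix}
\begin{pmatrix}0&y_L^{c\mu}&y_L^{c\tau}\end{pmatrix},\qquad
Y_R=\mathrm{diag}(0,0,y_R^{b\tau}).
\end{equation}
The combination of $u^c_i$ that enters here is the charm quark. The fit of
Ref.~\cite{Becirevic22} selects $\theta$ close to $\pi/2$.

The SM gauge group $G_\mathrm{SM}$ also admits two renormalizable operators that
violate $B$,
\begin{equation}
\label{eq:ops}
\mc O_1^{ij}=Q_i\,i\tau_2\,\vec\tau\cdot\vec S_3^{\,\dagger}\,Q_j,\qquad
\mc O_2=\big(\vec S_3^{\,\dagger}\times\vec S_3^{\,\dagger}\big)\cdot
\big(h^\dagger\vec\tau R_2\big),
\end{equation}
with colour indices contracted by the Levi-Civita tensor. In $\mc O_1$ the spinor
and weak contractions are symmetric and the colour contraction is antisymmetric,
so $\mc O_1^{ij}=-\mc O_1^{ji}$. For the flavours that enter proton decay, its
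coefficient $z$ must obey~\cite{Goto}
\begin{equation}
\label{eq:limit}
|z\,Y_S|\lesssim10^{-25}\,(m_{S_3}/2\e{TeV})^2 .
\end{equation}
With unit couplings to the first generation, $\mc O_2$ requires LQ masses above
$1.8\times10^4\e{TeV}$~\cite{Triple}. There are also $B$-violating operators of
dimension five, which are too large even if suppressed by the Planck
mass~\cite{Arnold}.

Can a symmetry remove these operators? Consider a weakly coupled four-dimensional
$SU(5)$ theory with arbitrary heavy fields, whose light charged fermions are the
three SM families. Let $g$ be a unitary internal symmetry that commutes with
$SU(5)$ and is unbroken in the low-energy theory. Nothing is gained by combining
$g$ with a gauge transformation: that transformation would have to normalize
$G_\mathrm{SM}$, and $G_\mathrm{SM}$ is its own normalizer in $SU(5)$.

We use an index argument known from the doublet-triplet
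problem~\cite{Witten,Fallbacher}. For diagonal $U\in SU(5)$ define
\begin{equation}
I(U)=\mathrm{Tr}(gU)-\big[\mathrm{Tr}(gU)\big]^*,
\end{equation}
where the trace runs over all left-handed fermions. This function is invariant
under permutations of the five entries of $U$. Massive fermions form a
self-conjugate representation of the unbroken group and drop out of $I$. The
coefficient in $I$ of each weight of $Q$, $u^c$, $e^c$, $d^c$ or $L$ is therefore
the flavour trace of $g$ on that field. Permutations relate all the weights of
$Q,u^c,e^c$, and all those of $d^c,L$. Applying this to every power of $g$, we
find that $g$ has the same eigenvalues on $Q,u^c,e^c$, and the same eigenvalues
on $d^c,L$.

Suppose first that there is one light doublet, with $g$-invariant Yukawa
couplings. The quark masses are non-degenerate, so on $Q$ the matrix $g$ is
diagonal in both the up and the down mass basis. No CKM element vanishes, so this
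matrix is a single phase $\omega_{10}$. The up and down Yukawa matrices are
invertible, which fixes the phase of $h$ to be $\omega_{10}^{-2}$ and that of
$d^c,L$ to be $\omega_5=\omega_{10}^{-3}$. Thus $g$ is family universal.

Now take any family-universal $g$, with any number of doublets. This includes the
Peccei--Quinn~(PQ) case. Non-zero $Y_S$ and $Y_L$ give both $S_3$ and $R_2$ the
phase $(\omega_{10}\omega_5)^{-1}$. The field $h^\dagger$ that couples to $Le^c$
has the same phase. For this doublet
\begin{equation}
\label{eq:nogo}
\mc O_1\to\omega_{10}^3\,\omega_5\,\mc O_1,\qquad \mc O_2\to\mc O_2,\qquad
R_2^\dagger Qe^c\to\omega_{10}^3\,\omega_5\,R_2^\dagger Qe^c .
\end{equation}
\emph{The symmetry never forbids $\mc O_2$, and it forbids $\mc O_1$ only if it
also forbids $Y_R$.} A protecting symmetry therefore needs new light fermions, or
else several doublets together with family-dependent charges. We will take the
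first route.

\section{Leptoquark models}
Outside simple-group unification light LQs can be protected by discrete gauge
symmetries~\cite{Arnold,Davighi}. Within unified theories one can decouple a
light colour triplet from the fermions altogether~\cite{Dvali}, cancel its
dangerous couplings against higher-dimensional operators~\cite{Nonren}, or use
extra fermions to place quarks and leptons in different
multiplets~\cite{Segre,Fornal}. Closest to our aim are the PQ constructions, for
$\tilde R_2$ in $SU(5)$~\cite{Cox} and for $S_3$, $\tilde S_1$, $\tilde R_2$ in
$SO(10)$~\cite{Gao}. By Eq.~\eqref{eq:nogo} that mechanism does not extend to
the pair $R_2$, $S_3$.

In Refs.~\cite{Goto,Becirevic18,Kosnik,Dorsner17} the diquark coupling is instead
assumed to be absent. We now test this assumption. The fermions are
$T_i\sim\bm{10}$ and $F_i\sim\bar{\bm5}$, and the scalars are
$\Sigma\sim\bm{24}$, $H\sim\bm5$, $\Phi\sim\bm{45}$ and $\Omega\sim\bm{50}$. The
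Yukawa couplings are
\begin{equation}
\label{eq:su5}
\begin{split}
-\mc L={}&\tfrac18u_{ij}\,\epsilon_{ABCDE}T_i^{AB}T_j^{CD}H^E
+d_{ij}\,T_i^{AB}F_{jA}H^*_B
+\tfrac12a_{ij}\,T_i^{AB}F_{jC}\,(\Phi^{AB}_C)^*\\
&+b_{ij}\,T_iT_j\Omega
+\tfrac14c_{ij}\,\epsilon_{ABCDE}T_i^{AB}\Phi^{CD}_GT_j^{GE}+\mathrm{h.c.},
\end{split}
\end{equation}
with $u,b$ symmetric and $c$ antisymmetric. Let $l,m,n$ be colour indices and
$\alpha,\beta,\gamma$ weak indices. The canonically normalized components are
$T^{l\alpha}=Q^{l\alpha}$ and
$\Phi^{m\gamma}_\beta\supset\Delta^{m\gamma}_\beta
=(\vec\tau\cdot\vec S_3^{\,\dagger m})^\gamma{}_\beta/\sqrt2$. They appear in
\begin{equation}
\label{eq:comp}
\begin{split}
-\mc L\supset{}&-\tfrac12u_{ij}\,\epsilon_{lmn}\epsilon_{\alpha\gamma}
Q_i^{l\alpha}Q_j^{m\gamma}H^n-d_{ij}\,Q_i^{n\beta}F_{j\beta}H_n^*\\
&+a_{ij}\,Q_i^{m\gamma}F_{j\beta}\,(\Delta^{m\gamma}_\beta)^*
+c_{ij}\,\epsilon_{lmn}\epsilon_{\alpha\gamma}
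Q_i^{l\alpha}\Delta^{m\gamma}_\beta Q_j^{n\beta}.
\end{split}
\end{equation}
If the light $R_2$ mixes $\Phi$ and $\Omega$ with angle $\phi$, then up to signs
\begin{equation}
\label{eq:match}
Y_S=a/\sqrt2,\qquad Y_L=a\cos\phi,\qquad Y_R^*=b\sin\phi,\qquad z=c/\sqrt2 .
\end{equation}
The third relation fixes our normalization of $b$.

For $-\mc L=\frac12\psi\,\mc M(\varphi)\,\psi+\mathrm{h.c.}$, the vertex term of
the one-loop beta function is~\cite{Machacek}
\begin{equation}
16\pi^2\frac{d\mc M}{d\ln\mu}\supset2\sum_\varphi\left(
\frac{\partial\mc M}{\partial\varphi}\,\mc M^\dagger\,
\frac{\partial\mc M}{\partial\varphi^*}
+\frac{\partial\mc M}{\partial\varphi^*}\,\mc M^\dagger\,
\frac{\partial\mc M}{\partial\varphi}\right),
\end{equation}
where the sum runs over complex scalars. The gauge and wave-function terms in the
running of $c$ vanish at $c=0$. At that point only $H$ enters
Eq.~\eqref{eq:su5} both with and without conjugation, and only its colour triplet
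contributes to the $QQ\Delta$ vertex. Inserting Eq.~\eqref{eq:comp} gives
\begin{equation}
16\pi^2\frac{d(-\mc L)}{d\ln\mu}\supset
2\big(-u_{ik}\,\epsilon_{lmn}\epsilon_{\alpha\gamma}Q_i^{l\alpha}\big)
\big(a^*_{kp}\,\Delta^{m\gamma}_\beta\big)\big(-d_{jp}\,Q_j^{n\beta}\big).
\end{equation}
Only the part antisymmetric in $i,j$ survives, so that
\begin{equation}
\label{eq:beta}
16\pi^2\,\frac{dc}{d\ln\mu}\bigg|_{c=0}=u\,a^*d^T-d\,a^\dagger u .
\end{equation}
Below the unification scale $M_G$ the colour triplet is absent and $z=0$ is
preserved by the running, as noted in Ref.~\cite{Goto}. In the unified theory it
is not.

To estimate the effect, let $S_3$ couple mainly to the third quark generation,
with $|a|\sim1$ and $|Y_S^{s\tau}|\sim0.05$, as in the fits. The top quark term
of Eq.~\eqref{eq:beta} then generates a coupling to $u_Ld_L$ of size
$y_t|V_{td}\,w|/16\pi^2$ per unit of $\ln\mu$. Here
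$w=\sum_kV^*_{uk}\,y_{d_k}n_k$, and the unit vector $n$ specifies the
$\bar{\bm5}$ to which $\Phi$ couples. At $M_G$ all three products
$|V_{uk}|y_{d_k}$ are of order $10^{-5}$ and $y_t\simeq0.5$. Barring
cancellations, the couplings that induce $p\to K^+\bar\nu$ are
\begin{equation}
|z^{ud}\,Y_S^{s\tau}|\sim10^{-11}.
\end{equation}
This exceeds Eq.~\eqref{eq:limit} by about fourteen orders of magnitude, so $c$
would have to be tuned against loop corrections to that accuracy. Moreover, at
$c=0$ the renormalizable up-quark mass matrix is symmetric, which leaves no room
for the large rotation $\theta\simeq\pi/2$.

\section{$R_2$ and $S_3$ from $SU(5)\times Z_{12}$}
We let the LQs reach the SM fermions only through mixing with a vector-like
family, a device familiar from the 4321 models~\cite{DiLuzio}. The fields and
their charges under $Z_{12}=Z_4\times Z_3$ are listed in Table~\ref{tab}. The
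scalars $\Sigma$ and $\sigma$ are real. The fermions $\rho_{1,2}$ serve only to
unify the gauge couplings.

\begin{table}[ht]
\centering
\begin{tabular}{llccc}
\hline
&Fields&$Z_4$&$Z_3$&$Z_{12}$\\ \hline
Fermions&$T_{1,2,3}(\bm{10}),\ F_{1,2,3}(\bar{\bm5}),\ N_{1,\dots,5}(\bm1)$&1&0&9\\
&$T'(\bm{10}),\ F'(\bar{\bm5})$&1&1&1\\
&$\tilde T(\overline{\bm{10}}),\ \tilde F(\bm5)$&1&$-1$&5\\
&$\rho_{1,2}(\bm{24})$&0&0&0\\ \hline
Scalars&$\Sigma(\bm{24})$&0&0&0\\
&$H(\bm5),\ K(\bm{45}),\ \sigma(\bm1)$&2&0&6\\
&$\Phi(\bm{45}),\ \Omega(\bm{50}),\ \eta(\bm1)$&2&1&10\\ \hline
\end{tabular}
\caption{Field content. The light $S_3^\dagger$ and $R_2^\dagger$ come from
$\Phi$ and $\Omega$ and have $Z_3$ charge $1$.}
\label{tab}
\end{table}

The $Z_{12}$ can be gauged. For fermions with $Z_n$ charges $q$ and $SU(5)$
indices $\ell$, normalized to $\ell(\bm5)=1$, the anomaly conditions are
$\sum\ell q\equiv0$ and $2\sum q\equiv0$ modulo $n$, together with
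$(n^2+3n+2)\sum q^3\equiv0$ modulo $6n$~\cite{Ibanez,Hsieh}. We have $50$, $15$
and $15$ Weyl fields with $q=9$, $1$ and $5$, and all three conditions hold:
\begin{equation}
\sum\ell q=132=11\cdot12,\qquad\sum q=540=45\cdot12,\qquad
\sum q^3=38340=1065\cdot36 .
\end{equation}

We admit every renormalizable interaction that the symmetry allows. Apart from
the terms with $\rho_{1,2}$, the Yukawa couplings are
\begin{equation}
\label{eq:model}
\begin{split}
-\mc L={}&T_iT_j\,(u_{ij}H+k_{ij}K)+T_iF_j\,(d_{ij}H^*+d'_{ij}K^*)
+y^\nu_{ir}F_iN_rH+\lambda^N_{rs}\,\sigma N_rN_s\\
&+a_j\,T'F_j\Phi^*+a'_i\,T_iF'\Phi^*+b\,T'T'\Omega
+\tilde b\,\tilde T\tilde T\Omega^*\\
&+\tilde T\,(\lambda_T\,\sigma T'+\lambda_T^i\,\eta T_i)
+\tilde F\,(\lambda_F\,\sigma F'+\lambda_F^i\,\eta F_i)+\mathrm{h.c.},
\end{split}
\end{equation}
with the contractions of Eq.~\eqref{eq:su5}. The term $T'T'\Phi$ has the same
charge as $T'T'\Omega$, but it is antisymmetric in flavour and vanishes because
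there is only one $T'$. This is how the model separates $Y_R$ from the diquark
coupling.

\paragraph{Light spectrum.}
The vacuum $\langle\Sigma\rangle=v_G\,\mathrm{diag}(2,2,2,-3,-3)$ leaves
$G_\mathrm{SM}\times Z_{12}$ unbroken. In it, $P=(2-\Sigma/v_G)/5$ projects onto
the weak indices. Consider the mass terms
\begin{equation}
\label{eq:pot}
V_2=M_G^2\Big[\,|\Phi^{AB}_l|^2+|\Phi^{\alpha\beta}_C|^2
+|\Omega-\xi(P\Phi)_{\bm{50}}|^2+|K-\xi'(PH)_{\bm{45}}|^2+|H^l|^2\Big],
\end{equation}
where free indices are summed. Each term can be written with at most two factors
of $P$, so each comes from a renormalizable invariant.

The first two terms vanish only on $\Phi^{lm}_\gamma$, which is $R_2^\dagger$,
and on $\Phi^{l\alpha}_\beta$. The latter is pure $S_3^\dagger$, since $\Phi$ is
traceless and $\Phi^{lm}_m=0$. The third term gives the massless $R_2$ a
component in $\Omega$, as in Ref.~\cite{Becirevic18}, with $\phi$ set by $\xi$.
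It does not affect $S_3$, which has no counterpart in the $\bm{50}$. The last two
terms leave one doublet $h$, with components in both $H$ and $K$. All other
states in these multiplets have positive squared masses of order $M_G^2$.

Small departures from Eq.~\eqref{eq:pot} set the masses of $h$, $R_2$ and $S_3$.
We also take $\sigma$ and $\eta$ to be light, with vacuum expectation values $f$
of a few tens of TeV. These five scalar masses are tuned, as is usual without
supersymmetry. The vector-like family and the $N_r$ acquire their masses from
$f$, and the light neutrinos acquire theirs through the seesaw mechanism.

\paragraph{Proton stability.}
Our main result is the following.
\begin{quote}
\emph{Every operator made of the light fields that is invariant under Lorentz
transformations and $G_\mathrm{SM}\times Z_{12}$, and has dimension less than
six, conserves baryon number.}
\end{quote}
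The light fields are the SM gauge bosons, the scalars $h,R_2,S_3,\sigma,\eta$,
all fermions of $Z_4$ charge $1$, and the components of $\rho_{1,2}$ with zero
hypercharge. We assign $B=1/3$ to every colour triplet, $B=-1/3$ to every
antitriplet and $B=0$ to the rest. A colour-singlet operator has integer $B$. Up
to conjugation, an operator with $B\ne0$ therefore contains at least three
triplets. The proof has four steps.

(i) The square of the $Z_4$ generator is $-1$ on all fermions except
$\rho_{1,2}$, and $+1$ on all bosons. The total number of fermions is even, so
the $\rho$ fields occur in pairs. A pair and three triplets already have
dimension at least six. We may thus leave out $\rho_{1,2}$.

(ii) On the remaining fields $Z_4$ acts as the operator dimension parity of
Ref.~\cite{Murphy} (see also Ref.~\cite{Kobach}). Let an operator contain $n_L$
left-handed fermions, $n_R$ conjugate fermions, $n_s$ scalars and $n_D$
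derivatives, a field strength counting as two derivatives. Lorentz invariance
requires $n_L+n_D$ to be even. Its dimension $D$ then satisfies
\begin{equation}
2D=3(n_L+n_R)+2n_s+2n_D\equiv n_L-n_R+2n_s\pmod4 .
\end{equation}
The right-hand side is the $Z_4$ charge, so $D$ is even. Three triplets require
$D\ge3$, which leaves only Yukawa and quartic couplings.

(iii) A Yukawa coupling with $B=1$ consists of two triplet fermions and either
$R_2$ or $S_3^\dagger$. The triplet fermions have hypercharges $1/6$, $2/3$ or
$-1/3$. No pair adds up to $-7/6$, which excludes $R_2$. For $S_3^\dagger$ both
fermions must be weak doublets of the same chirality, with $Z_3$ charges adding
up to $2$. The left-handed candidates are $Q_i$, of charge $0$, and $Q'\in T'$,
of charge $1$. The only right-handed candidate is $\tilde Q^\dagger$, of charge
$1$, where $\tilde Q\in\tilde T$. This leaves $Q'Q'S_3^\dagger$ and
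$\tilde Q^\dagger\tilde Q^\dagger S_3^\dagger$. Both vanish because $\mc O_1$ is
antisymmetric in flavour.

(iv) A quartic coupling with $B\neq0$ consists of three triplets and one
colourless scalar, whose hypercharge is $0$ or $\pm1/2$. The products
$(S_3^\dagger)^{3-p}R_2^{\,p}$ have hypercharges $-1,\ 1/2,\ 2,\ 7/2$ for
$p=0,1,2,3$. The only candidate is $S_3^\dagger S_3^\dagger R_2h^\dagger$. Its
$Z_3$ charge is $1+1-1\ne0$, so it is forbidden. This completes the proof.

Integrating out the heavy fields produces, at any loop order, only operators
invariant under $G_\mathrm{SM}\times Z_{12}$. The fields $\sigma$, $\eta$ and $h$
that break this group have $B=0$. Every amplitude with $\Delta B\ne0$ thus needs
an insertion of an operator of dimension at least six. \emph{At fixed light
masses it is of order $1/M_G^2$, up to logarithms, to all orders in perturbation
theory and for any flavour structure of the couplings.} If $Z_{12}$ is gauged,
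the same argument covers Planck-suppressed operators with any number of $\Sigma$
insertions.

\paragraph{Couplings to quarks and leptons.}
We choose the flavour basis so that only $T_3$ and $F_3$ mix with the new family.
The mass term $\tilde T(M_TT'+\mu_TT_3)$ leaves one combination massless. On the
light states it amounts to
\begin{equation}
T_3\to c_TT_3,\qquad T'\to-s_TT_3,\qquad s_T/c_T=\mu_T/M_T,\qquad s_T^2+c_T^2=1,
\end{equation}
and likewise for $F$. With $C_{T,F}=\mathrm{diag}(1,1,c_{T,F})$, the LQ couplings
at tree level take the form of Eq.~\eqref{eq:su5}, where
\begin{equation}
\label{eq:eff}
a_{ij}=-s_T\,\delta_{i3}\,(C_Fa)_j-s_F\,(C_Ta')_i\,\delta_{j3},\qquad
b_{ij}=s_T^2\,b\,\delta_{i3}\delta_{j3},\qquad c_{ij}=0 .
\end{equation}
Hence the $SU(5)$ relation between $Y_S$ and $Y_L$ in Eq.~\eqref{eq:match} is
retained. The matrix $Y_R$ now has rank one as a consequence of the field
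content.

The matrices $u$ and $k$ supply the symmetric and antisymmetric parts of the
up-quark Yukawa matrix. Two independent combinations of $d$ and $d'$ give those
of the down quarks and charged leptons~\cite{Goto}. The mixing only multiplies
them by the invertible matrices $C_{T,F}$. All three are therefore arbitrary, and
so are the rotations to the mass basis, including $\theta$.

We can now identify $T_3\supset(b_L,\tau^c)$ and take the lepton doublet in $F_3$
along $y_L^{c\mu}L_\mu+y_L^{c\tau}L_\tau$. For $a_j\propto\delta_{j3}$ and
$a'_1=0$, Eq.~\eqref{eq:eff} is exactly the pattern~\eqref{eq:texture}, and any
$\theta$ can be obtained. This alignment with the mass basis remains an
assumption, as in the original model. In the limit $s_F\to0$, $S_3$ couples to
the same quark doublet as $R_2$. That limit is $\theta=\pi/2$, the value near
which the fit lies. Further effects of the vector-like family are suppressed by
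its mass $M_V$, which we set to $10\e{TeV}$.

\paragraph{Gauge coupling unification.}
The coupling $\mathrm{Tr}\,\Sigma[\rho_1,\rho_2]$ gives masses of order $M_G$ to
the components of $\rho_{1,2}$ with non-zero hypercharge, and none to the others.
The terms $m\,\mathrm{Tr}\rho_1\rho_2
+\frac12\lambda\,\mathrm{Tr}\,\Sigma\{\rho_1,\rho_2\}$ give independent Dirac
masses $m_8\propto m+2\lambda v_G$ and $m_3\propto m-3\lambda v_G$ to the colour
octet and the weak triplet. At one loop
\begin{equation}
\alpha_i^{-1}(M_G)=\alpha_i^{-1}(m_Z)-\frac1{2\pi}\sum_X\beta_i^X\ln\frac{M_G}{m_X},
\end{equation}
with $\alpha^{-1}_{1,2,3}(m_Z)=59.02,\ 29.58,\ 8.48$. We put all heavy states at
$M_G=2\times10^{16}\e{GeV}$ and take $m_{R_2}=1.3\e{TeV}$ and $m_{S_3}=2\e{TeV}$,
as in Ref.~\cite{Becirevic22}. The contributions are
\begin{center}
\begin{tabular}{lcccccc}
\hline
$X$&SM&$R_2$&$S_3$&new family&triplet&octet\\ \hline
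$\beta_1$&$41/10$&$49/30$&$1/5$&$8/3$&0&0\\
$\beta_2$&$-19/6$&$1/2$&2&$8/3$&$8/3$&0\\
$\beta_3$&$-7$&$1/3$&$1/2$&$8/3$&0&4\\
$\ln(M_G/m_X)$&33.02&30.36&29.93&28.32&13.32&19.87\\ \hline
\end{tabular}
\end{center}
The first four columns give $\alpha_{1,2,3}^{-1}(M_G)=16.61,\ 22.26,\ 29.26$. The
last two logarithms are chosen to remove the differences, with the result
\begin{equation}
\alpha_G^{-1}=16.6,\qquad m_3=3.3\times10^{10}\e{GeV},\qquad
m_8=4.7\times10^{7}\e{GeV}.
\end{equation}
Above $M_G$ the one-loop coefficient is $59/6$, and the gauge coupling stays
perturbative up to the Planck scale.

We can now estimate the proton decay that remains. The flavour factors of the two
gauge-mediated operators are at most $1$ and $2$~\cite{Nath}, so
\begin{equation}
\Gamma(p\to\pi^0e^+)\lesssim\frac{5m_p}{32\pi}
\left(\frac{4\pi\alpha_G\,A\,W_0}{M_G^2}\right)^2 .
\end{equation}
We use the matrix element $W_0\simeq0.13\e{GeV^2}$~\cite{Aoki} and allow a factor
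$A=5$ for the running of the operators. This gives a partial lifetime of
$3\times10^{35}$ years or more, to be compared with the limit of
$2.4\times10^{34}$ years~\cite{SK}.

The light $S_3$ contributes through quartic terms such as
$\kappa\,\sigma\eta^*K^\dagger\Phi$, which mix it with its heavy copy in $K$. The
induced coupling is $c\simeq\kappa k f^2/M_G^2\simeq2\times10^{-24}\,\kappa k$
for $f=30\e{TeV}$. With $|Y_S^{s\tau}|\sim0.05$, the limit~\eqref{eq:limit} is
approached only if $\kappa$ and the light-quark entries of $k$ are both of order
one.

\paragraph{Perturbativity of the Yukawa couplings.}
We take $a'=\tilde b=0$ and neglect the singlet and light-fermion Yukawa
couplings. Above $M_V$ four couplings remain: $Q'LS_3$, $u'^cLR_2$,
$Q'e'^cR_2^\dagger$ and the top coupling before mixing. We call their squared
moduli $x_S$, $x_L$, $x_R$ and $x_t$. The only possible Yukawa vertex correction
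would generate $u'^ce'^cS_3^\dagger$, which weak isospin forbids. The
wave-function and gauge terms~\cite{Machacek} give, with $t=\ln(\mu/M_V)/8\pi^2$,
\begin{equation}
\label{eq:rge}
\begin{aligned}
d\ln x_S/dt&=8x_S+\tfrac32x_L+\tfrac12x_R
-\big(4g_3^2+\tfrac92g_2^2+\tfrac12g_1^2\big),\\
d\ln x_L/dt&=\tfrac92x_S+\tfrac72x_L+x_R
-\big(4g_3^2+\tfrac94g_2^2+\tfrac54g_1^2\big),\\
d\ln x_R/dt&=\tfrac32x_S+x_L+\tfrac92x_R
-\big(4g_3^2+\tfrac94g_2^2+\tfrac{37}{20}g_1^2\big),\\
d\ln x_t/dt&=\tfrac92x_t-\big(8g_3^2+\tfrac94g_2^2+\tfrac{17}{20}g_1^2\big).
\end{aligned}
\end{equation}
At $M_V$ we have $\alpha^{-1}_{1,2,3}=55.37,\ 31.28,\ 13.48$. Above it $g_1$ and
$g_2$ grow, while $\alpha_3^{-1}$ peaks at $18.19$ at $\mu=m_8$. Thus
$g_1^2>0.22$, $g_2^2>0.40$ and $g_3^2>0.69$ up to $M_G$. The four brackets in
Eq.~\eqref{eq:rge} then exceed $4.6$, $3.9$, $4.0$ and $6.6$. In the region
\begin{equation}
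\label{eq:box}
x_S,\,x_L\le0.6^2,\qquad x_R\le0.8^2,\qquad x_t\le1.2^2,
\end{equation}
the four Yukawa sums are at most $3.74$, $3.52$, $3.78$ and $6.48$. All four
couplings decrease with $\mu$, so a trajectory that starts in this region stays
in it.

It remains to check that Eq.~\eqref{eq:match} can be met at $M_G$, where it
requires $r\equiv x_L/x_S=2\cos^2\phi$. We start from $r=1$ at $M_V$, the value
used in the fits. As long as $r\le7/4$,
\begin{equation}
\frac{d\ln r}{dt}=2x_L-\tfrac72x_S+\tfrac12x_R+\tfrac94g_2^2-\tfrac34g_1^2
\le0.32+\tfrac94g_2^2-\tfrac34g_1^2 ,
\end{equation}
and the last expression is positive. The range of $t$ is $0.359$. Using
$\alpha_2^{-1}(m_3)=26.50$ we find
\begin{equation}
\int g_1^2\,dt=\tfrac5{43}\ln\tfrac{55.37}{16.61}=0.140,\qquad
\int g_2^2\,dt=\tfrac12\ln\tfrac{31.28}{26.50}+\tfrac3{14}\ln\tfrac{26.50}{16.61}=0.183 .
\end{equation}
Hence $\ln r<0.43$ throughout, and $r$ never reaches $7/4$. The matching has a
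solution with $\sin^2\phi>0.23$, $|a|<0.85$ and $|b|<1.7$.

The observed $y_t(M_V)\simeq0.8$ allows $s_T\simeq0.74$ within
Eq.~\eqref{eq:box}. For a common mixing angle of $Q$, $u^c$ and $e^c$ this gives
$|y_L^{c\tau}|\simeq|y_R^{b\tau}|\simeq0.44$. The region~\eqref{eq:box} is
sufficient but not necessary. The couplings fitted in Ref.~\cite{Becirevic22} to
the earlier and larger $\rd$ excess are of order one, and this argument does not
cover them.

\section{Summary and outlook}
The $SU(5)$ model with light $R_2$ and $S_3$ has relied on a vanishing diquark
coupling. We have shown that this coupling is generated at one loop,
Eq.~\eqref{eq:beta}, and that no symmetry commuting with $SU(5)$ protects it when
the light fields are those of the original model. With one vector-like family and
an anomaly-free $Z_{12}$, baryon number is again an accidental symmetry, first
violated at dimension six as in the SM. To our knowledge this is the first
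four-dimensional model with a simple gauge group in which a symmetry protects the
proton from this pair of TeV-scale LQs. The model keeps the $SU(5)$ relation
between their couplings, enforces the rank-one form of $Y_R$ and permits the
large angle $\theta$. It requires new vector-like quarks and leptons near the LQ
scale.

The selection rule holds to all orders. Unification and perturbativity have been
established at one loop, and the proton lifetimes are estimates. We have not
studied the running of the scalar quartic couplings or the cosmology, where
domain walls and the stable lightest $\rho$ state call for a low reheating
temperature. Nor have we refitted the flavour data, which is best done once the
$\rd$ measurements have settled.

\end{document}
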